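# Optimal bounds on the violation of action–reaction and exact self-forces in a nonequilibrium fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly the Casimir-like forces between distant bodies in a reaction–diffusion fluid can violate the action–reaction principle. For bodies of any shape and size, in any dimension $N\ge2$, the ratio of the two axial forces tends to the ratio of two one-body indices. Each index lies strictly between 1 and 3, and thin tubes closed at one end approach both values. Self-forces obey no such bound: in the plane, each narrow channel of a comb contributes a force independent of its width. We also obtain the self-force on an arbitrary smooth body when it is large ($N=2,3$) or small ($N=2$) compared with the correlation length. The self-force previously reported for a deformed circle is shown to vanish at the order considered, and the reported value is reproduced by a cutoff effect.

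---

Since the work of Casimir [1], it has been known that bodies which confine a fluctuating field exert forces on one another [2]. At equilibrium these forces derive from a free energy that is invariant under translations. They therefore add up to zero, and an isolated body feels none.

Out of equilibrium this constraint is lost. Unequal action and reaction were found for plates in a temperature gradient [3] and for spheres in a flowing fluid [4]. Buenzli and Soto [5,6] showed that geometry alone can produce the imbalance in a homogeneous reaction–diffusion fluid [7]. They found a ratio $3/2$ between the forces on a plate and on a small, distant circle. They also reported a self-force on a weakly deformed circle.

Related effects have since been established for thermal radiation [8,9], active fluids [10] and particle backgrounds [11]. In active fluids, the far-field forces have been expressed through one-body properties [10]. For radiation, there are bounds on torques and on propulsion forces [12]. To our knowledge, however, no shape-independent bound on the ratio of action to reaction has been obtained, and the self-force of Ref. [5] has not been calculated beyond small deformations.

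In this Letter, we treat the model of Ref. [5] without expanding in the shape. Our main result concerns two arbitrary bodies separated by a distance $d$ along a unit vector $\mathbf e$. Their mutual forces satisfy

$$
\frac13<\lim_{d\to\infty}\frac{-\,\mathbf e\cdot\mathbf F_{1\leftarrow2}}{\mathbf e\cdot\mathbf F_{2\leftarrow1}}<3, \tag{1}
$$

and neither constant can be improved. We begin with single bodies, for which we derive the self-force in three regimes and correct the deformed-circle result. We then prove (1).

The density deviation of the fluid obeys $\partial_t\Phi=(D\nabla^2-\gamma)\Phi+\xi$, where $\xi$ is a white noise of intensity $\Gamma$. The correlation length is $\kappa^{-1}=\sqrt{D/\gamma}$. A body $S\subset\mathbb R^N$ is the closure of a bounded Lipschitz domain with connected exterior $\Omega$. On its surface $\mathbf n\cdot\nabla\Phi=0$, with $\mathbf n$ pointing out of the fluid.

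The stationary covariance is $(\Gamma/2D)G$, where $G$ is the Neumann Green function of $-\nabla^2+\kappa^2$ in $\Omega$. We write $G_0(\mathbf r,\mathbf r')=g(|\mathbf r-\mathbf r'|)$ for the free one. With the mean pressure $p_0+p_0''\langle\Phi^2\rangle/2$, the force is [5]

$$
\mathbf F_S=\lim_{\epsilon\to0}F_0\kappa\int_{\partial S}\! d\sigma\,\mathbf n\,[G-G_0](\mathbf r_\epsilon,\mathbf r_\epsilon), \tag{2}
$$

where $\mathbf r_\epsilon=\mathbf r-\epsilon\mathbf n$ and $F_0=p_0''\Gamma/(4D\kappa)$. We take $F_0>0$ when naming directions. Constants in error terms may depend on the shapes.

***Smooth bodies.*** Let $N=2$ or $3$ and write $G=\int_0^\infty dt\,e^{-\kappa^2t}p_t$, with $p_t$ the Neumann heat kernel. Let $L_{ab}$ be the second fundamental form and $H=L_{aa}$, which is negative on a convex body. We use two known expansions.

First [13], uniformly in $\mathbf r$ and in small $\epsilon\ge0$,

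$$
p_t(\mathbf r_\epsilon,\mathbf r_\epsilon)=\frac{1+e^{-\epsilon^2/t}+\sqrt t\,H\,\phi(\epsilon/\sqrt t)+O(t)}{(4\pi t)^{N/2}}, \tag{3}
$$

where $\phi$ is a universal bounded function. Second, on the wall,

$$
p_t(\mathbf r,\mathbf r)=\frac{2+\frac12\sqrt{\pi t}\,H+t\left(\frac25H^2+\frac2{15}L_{ab}L_{ab}\right)+O(t^{3/2})}{(4\pi t)^{N/2}}. \tag{4}
$$

Equation (4) is read off from the Robin heat-trace coefficients [14], because the term of the trace linear in the Robin function $\mathcal S$ equals $t\int d\sigma\,\mathcal S\,p_t(\mathbf r,\mathbf r)$.

On a closed surface, $\int d\sigma\,\mathbf n=\int d\sigma\,H\mathbf n=0$. By (3), $\int d\sigma\,\mathbf n\,p_t(\mathbf r_\epsilon,\mathbf r_\epsilon)$ is thus $O(t^{1-N/2})$ as $t\to0$, uniformly in $\epsilon$. It is also bounded for $t\ge1$. By dominated convergence, the limit (2) exists and

$$
\mathbf F_S=F_0\kappa\int_0^\infty dt\,e^{-\kappa^2t}\int_{\partial S}d\sigma\,\mathbf n\,p_t(\mathbf r,\mathbf r). \tag{5}
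$$

The same force arises without any spatial cutoff. If the noise is exponentially correlated over a time $\tau$ [15], a mode of relaxation rate $\lambda$ has variance $\frac\Gamma2[\lambda^{-1}-(\lambda+\tau^{-1})^{-1}]$. This multiplies $p_t$ by $1-e^{-t/D\tau}$ and makes the pressure finite on the wall. The resulting force tends to (5) as $\tau\to0$.

For $N=2$, $L_{ab}L_{ab}=H^2$. For $N=3$, $L_{ab}L_{ab}=H^2-2K$, and the Gauss curvature $K$ drops out because $\int d\sigma\,K\mathbf n=0$. Inserting (4) in (5) gives, as $\kappa\to\infty$,

$$
\frac{\mathbf F_S}{F_0}=
\begin{cases}
\dfrac{2}{15\pi\kappa}\displaystyle\int d\sigma\,H^2\mathbf n+O(\kappa^{-2}), & N=2,\\[3mm]
\dfrac{1}{15\pi}\displaystyle\int d\sigma\,H^2\mathbf n+O(\kappa^{-1}), & N=3.
\end{cases} \tag{6}
$$

In three dimensions, the self-force on a large body therefore depends on its shape but not on its size.

As an example, take a cone of half-angle $\beta$ capped by tangent spheres of radii $R_1<R_2$. The two caps cancel in (6), and the cone contributes $\frac2{15}F_0\cos^2\!\beta\,\ln(R_2/R_1)$ toward the wide end. The junctions can be smoothed with an arbitrarily small change in this value.

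***Planar bodies and the deformed circle.*** For a smooth body in the plane, we use the conformal covariance of Neumann functions [16]. Let $z=f(\zeta)$ map $|\zeta|>1$ onto $\Omega$, with

$$
f'=R_c\Big(1+\sum_{k\ge2}c_k\zeta^{-k}\Big),\qquad \psi\equiv\ln\frac{f'}{R_c}=\sum_{k\ge2}b_k\zeta^{-k}.
$$

There is no $k=1$ term because $f$ is single valued.

In the variable $\zeta$, $G$ becomes the Neumann Green function $\tilde G$ of $-\nabla^2+\kappa^2|f'|^2$. Set $\mu=\kappa R_c$ and $V=\kappa^2|f'|^2-\mu^2$. Then $\tilde G=C_\mu-C_\mu V\tilde G$, where $C_\mu$ is the Green function for $V=0$:

$$
2\pi C_\mu=\mathrm K_0(\mu|\zeta-\zeta'|)-\sum_{m\in\mathbb Z}\frac{\mathrm I_m'(\mu)}{\mathrm K_m'(\mu)}\mathrm K_m(\mu|\zeta|)\mathrm K_m(\mu|\zeta'|)\,e^{im(\theta-\theta')}.
$$

We evaluate $G-G_0$ on the diagonal term by term.

- The $\mathrm K_0$ term of $C_\mu$, minus $G_0$, tends to $\frac1{2\pi}\operatorname{Re}\psi$.
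- The series contributes $|\zeta|^{-2|m|}/(4\pi|m|)$ for $m\neq0$, up to a uniformly summable remainder. Its sum is $-\frac1{2\pi}\ln(|\zeta|-1)+\text{const}+o(1)$, and $|\zeta|-1\simeq\epsilon/|f'|$ at $\mathbf r_\epsilon$.
- The term $C_\mu V\tilde G$ is continuous up to the wall, since both kernels are square integrable.

Hence, uniformly along the wall,

$$
[G-G_0](\mathbf r_\epsilon,\mathbf r_\epsilon)=-\frac{\ln\epsilon}{2\pi}+\text{const}+\frac{\operatorname{Re}\psi}{\pi}-(C_\mu V\tilde G)(\zeta,\zeta)+o(1). \tag{7}
$$

The last term is small when $\mu\ll1$. Indeed $|V|\le C\kappa^2|\zeta|^{-2}$. By the maximum principle, $\tilde G$ and $C_\mu$ lie between $0$ and $C_{\mu'}$, with $\mu'=\kappa\inf|f'|$. For $|\zeta|=1$, the angular Fourier coefficients of $C_{\mu'}(\zeta,\cdot)$ at radius $\rho$ have modulus $\mathrm K_m(\mu'\rho)/|2\pi\mu'\mathrm K_m'(\mu')|$. This is at most $\rho^{-|m|}/(2\pi|m|)$ for $m\ne0$. Parseval's formula then bounds the last term of (7) by $O(\mu^2|\ln\mu|^3)$, the logarithms coming from $m=0$.

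Write vectors as complex numbers, so that $\mathbf n\,d\sigma=if'd\zeta$. On the unit circle, $2\operatorname{Re}\psi=\psi+\sum_k\bar b_k\zeta^k$, and $\psi f'$ has no residue. For every smooth shape, we obtain

$$
F=-F_0\,\mu\Big[\sum_{k\ge2}\bar b_k\,c_{k+1}+O(\mu^2|\ln\mu|^3)\Big]. \tag{8}
$$

For instance, if $f=R_c(\zeta+\alpha_1\zeta^{-1}+\alpha_2\zeta^{-2})$ with $|\alpha_1|+2|\alpha_2|<1$, the sum is exactly $2\bar\alpha_1\alpha_2$. Since (5) is analytic in $\kappa$, a planar body whose leading terms in (6) and (8) are nonzero feels a self-force for all but finitely many $\kappa$.

Now take the circle $R+\eta s(\theta)$, with $s=\sum_ks_ke^{ik\theta}$ smooth. The classical map for nearly circular curves [17] is $f=\zeta[R+\eta s_0+2\eta\sum_{k\ge1}s_{-k}\zeta^{-k}]+O(\eta^2)$. To first order, $b_k=c_k=-2(k-1)\eta s_{-k}/R$. For small $\eta$ and $\kappa R$, Eq. (8) becomes

$$
F\simeq-\frac{4F_0\kappa\eta^2}{R}\sum_{k\ge2}k(k-1)\,s_k\,s_{-k-1}. \tag{9}
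$$

The lowest modes that produce a force are thus $2$ and $3$.

The dipolar mode is absent at order $\eta^2$ for every $\kappa R$. To see this, iterate the equation for $\tilde G$ in (7), which expands $F$ in a convergent series for small $\psi$. A rotation by $\vartheta$ multiplies $b_k$ by $e^{ik\vartheta}$ and $F$ by $e^{i\vartheta}$. As $k\ge2$, there is no linear term, and the only quadratic terms are $\bar b_kb_{k+1}$.

For the shape $s=2s_1\cos\theta+2s_2\cos2\theta$ of Ref. [5], only $b_2$ is of order $\eta$. Therefore $F=O(\eta^3)$. This contradicts the value $-2F_0\kappa\eta^2s_1s_2/R$ inferred numerically in that work.

The discrepancy has a simple possible origin. If the point is displaced by $\epsilon$ along the radius rather than along the normal, its distance to the wall is $\epsilon\cos\alpha$, with $|\alpha|\simeq\eta|s'|/R$. The logarithm in (7) then leaves the finite term

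$$
-\frac{F_0\kappa}{2\pi}\int d\sigma\,\mathbf n\ln\cos\alpha\simeq-\frac{F_0\kappa\eta^2}{4\pi R}\int_0^{2\pi}d\theta\,e^{i\theta}s'^2=-\frac{2F_0\kappa\eta^2}{R}s_1s_2 .
$$

This is exactly the reported value, for all $\kappa R$. The qualitative conclusion of Ref. [5], that self-forces exist, is confirmed by (6), (8) and (9).

***Thin tubes.*** We next calculate a self-force at arbitrary correlation length. From now on, lengths are in units of $\kappa^{-1}$.

Consider a planar comb with $M$ adjacent channels of width $a$, closed at $x=0$ and open at $x=L$. Its walls and its back have thickness $a^2$. The case $M=1$ is a tube. By mirror symmetry, the force is along $x$. It comes from the back, the tips of the walls and the channel bottoms.

We may integrate $\mathcal G=[G-G_0](\mathbf r_\epsilon,\mathbf r_\epsilon)-g(2\epsilon)$ in (2), since a constant gives no force. We use Dirichlet–Neumann bracketing: on the diagonal, $G$ increases when a no-flux wall is added and decreases when a Dirichlet condition is imposed.

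The back and the tips border half-planes of fluid, so $\mathcal G\le0$ there. At a distance $\ell\ge2\epsilon$ from the nearest corner, impose a Dirichlet condition on the half-circle of radius $\ell$. Reflection and the maximum principle give $\mathcal G\ge-2g(\ell/2)$. For $\ell<2\epsilon$, the same bound follows from $G\ge G_0$. The limit $\epsilon\to0$ can thus be taken under the integral, and these faces contribute $O(a\ln a^{-1})$.

In a channel, write $G=G_{\rm ch}+U$, where $G_{\rm ch}$ vanishes on the mouth. Green's formula, applied twice, gives

$$
U(\mathbf r_\epsilon,\mathbf r_\epsilon)=\iint_{\rm mouth}dy\,dy'\,j(y)\,G(y,y')\,j(y'),\qquad j=-\partial_xG_{\rm ch}(\mathbf r_\epsilon,\cdot).
$$

The transverse modes decay at rates $q_m=[1+(m\pi/a)^2]^{1/2}$, $m\ge0$, and the mode expansion shows that $|j|\le C/a$. As a quadratic form on the mouth, $G$ is bounded by the half-plane kernel $2g$. So $U=O(\ln a^{-1})$, and its contribution is again $O(a\ln a^{-1})$.

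Let $G_\infty$ be the Green function of a semi-infinite channel. Integrated over the bottom, $G_{\rm ch}-G_\infty$ gives

$$
\sum_{m\ge0}\frac{\tanh q_mL-1}{q_m}\ \longrightarrow\ \tanh L-1\qquad(a\to0).
$$

The images of $(\epsilon,y)$ in the semi-infinite channel are $(\pm\epsilon,\pm y+2ka)$, $k\in\mathbb Z$. The remaining part of $\mathcal G$ therefore integrates to

$$
4a\sum_{k\ge1}g(2ka)+2\int_{-\infty}^{\infty}dy\,g(2|y|)\ \longrightarrow\ \frac12+\frac12,
$$

because $\int_0^\infty g=1/4$. Each bottom contributes $\tanh L$. Restoring $\kappa$,

$$
\lim_{a\to0}\mathbf F_S=-MF_0\tanh(\kappa L)\,\hat{\mathbf x}. \tag{10}
$$

The comb is pushed toward its closed end, with a force that survives as its area vanishes. Since $M$ is arbitrary, self-forces are unbounded among the bodies that fit in a given disc.

***Two distant bodies.*** We return to any $N\ge2$. For a region $X$, let $E_X(v,\varphi)=\int_X(\nabla v\cdot\nabla\varphi+v\varphi)$ and $E_X(v)=E_X(v,v)$.

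An incident field $v$, with $\nabla^2v=v$ near $S$, produces a scattered field $T_Sv\in H^1(\Omega)$. It is defined by

$$
E_\Omega(T_Sv,\varphi)=\ell_v(\varphi)\equiv-\int_{\partial S}d\sigma\,\varphi\;\mathbf n\cdot\nabla v\qquad\text{for all }\varphi\in H^1(\Omega). \tag{11}
$$

The map $T_S$ is bounded from $H^1(S)$ to $H^1(\Omega)$. Hence the form $Q_S(v)=E_S(v)+E_\Omega(T_Sv)$ is bounded on $H^1(S)$.

For a direction $\mathbf e$, put $x=\mathbf e\cdot\mathbf r$, $w=T_Se^x$ and $u^{\mathbf e}=e^x+w$. We define

$$
A=Q_S(e^x),\qquad B=-\int_{\partial S}d\sigma\,(\mathbf n\cdot\mathbf e)\,(u^{\mathbf e})^2,\qquad\chi=\frac BA. \tag{12}
$$

Here $A>0$ measures the fluctuations that the body reflects, and $B$ the force that it receives. The index $\chi$ does not depend on the origin.

Keep $S_1$ fixed and translate $S_2$ by $d\,\mathbf e$. The quantities (12) refer to the untranslated bodies, with direction $\mathbf e$ for $S_1$ and $-\mathbf e$ for $S_2$. As in Ref. [5], the mutual force is the excess over the self-force:

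$$
\mathbf F_{1\leftarrow2}=F_0\int_{\partial S_1}d\sigma\,\mathbf n\,[G_{12}-G_1](\mathbf r,\mathbf r).
$$

Here $G_{12}$ and $G_1$ are the Green functions with both bodies and with $S_1$ alone. Their difference is continuous up to $\partial S_1$, so no cutoff is needed.

Set $v=G_1(\mathbf r,\cdot)$ and $W=G_{12}(\mathbf r,\cdot)-v$. Then $W$ solves (11) in the two-body domain $\Omega_{12}$, with $\ell_v$ carried by $\partial S_2$. Green's formula gives

$$
W(\mathbf r)=E_{S_2}(v)+E_{\Omega_{12}}(W),\qquad E_{\Omega_{12}}(W)=\max_\varphi\frac{\ell_v(\varphi)^2}{E_{\Omega_{12}}(\varphi)}. \tag{13}
$$

We compare this maximum with the one over the exterior $\Omega_2$ of $S_2$ alone. Restricting a function from $\Omega_2$ to $\Omega_{12}$ preserves $\ell_v$ and lowers its energy. Conversely, let $h(x)$ rise from $0$ near $S_1$ to $1$ near $S_2$, with $|h'|\le C/d$. Then $h\varphi$ extends by zero to $\Omega_2$, has the same $\ell_v$, and has energy at most $(1+C'/d)E_{\Omega_{12}}(\varphi)$. Therefore

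$$
Q_2(v)\le[G_{12}-G_1](\mathbf r,\mathbf r)\le(1+C'/d)\,Q_2(v), \tag{14}
$$

which controls all multiple reflections at once.

For large $|\mathbf y|$ and bounded $\mathbf r$, $G_0(\mathbf r,\mathbf y)=g(|\mathbf y|)[e^{\hat{\mathbf y}\cdot\mathbf r}+O(1/|\mathbf y|)]$, and this expansion can be differentiated. Since $G_1(\cdot,\mathbf y)=(1+T_1)G_0(\cdot,\mathbf y)$,

$$
\begin{aligned}
G_1(\mathbf r,\mathbf y)&=g(|\mathbf y|)\,[u_1^{\hat{\mathbf y}}(\mathbf r)+O(1/|\mathbf y|)],\\
\nabla_{\mathbf y}G_1(\mathbf r,\mathbf y)&=-g(|\mathbf y|)\,[\hat{\mathbf y}\,u_1^{\hat{\mathbf y}}(\mathbf r)+O(1/|\mathbf y|)],
\end{aligned} \tag{15}
$$

with errors measured in $L^2(\partial S_1)$. On the second body, $\mathbf y=d\,\mathbf e+\mathbf y'$, and $v$ reduces to $g(d)\,u_1^{\mathbf e}(\mathbf r)\,e^{-\mathbf e\cdot\mathbf y'}$. Thus $Q_2(v)=g(d)^2[A_2\,u_1^{\mathbf e}(\mathbf r)^2+O(1/d)]$ in $L^1(\partial S_1)$.

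Integrating (14), and then exchanging the two bodies, we find

$$
\mathbf e\cdot\mathbf F_{1\leftarrow2}=-\mathcal F\,[\chi_1+O(1/d)],\qquad
\mathbf e\cdot\mathbf F_{2\leftarrow1}=\mathcal F\,[\chi_2+O(1/d)], \tag{16}
$$

with $\mathcal F=F_0A_1A_2\,g(d)^2$. At leading order, action–reaction holds along the axis if and only if $\chi_1=\chi_2$.

The second body may also be an infinite plate $P$ at $x=d$. Equation (14) still holds, with $Q_P(v)=2E_{x>d}(v)$ by reflection. The weight $g(|\mathbf y|)^2$ concentrates on $\hat{\mathbf y}=\mathbf e$, so (15) gives the force $-4F_0B_1\int_{x>d}g^2$ on the body.

A source on the plate creates the field $2G_0$. By (14) with the roles exchanged, the force on the plate is $4F_0A_1\int_{x=d}g^2$. Finally, (13) without the first body gives $g(2d)=Q_P(G_0)$, and $g'/g\to-1$. Hence

$$
g(2d)\simeq4\int_{x>d}g^2\simeq2\int_{x=d}g^2 .
$$

Equation (16) therefore holds with $\mathcal F=F_0A_1g(2d)$, $\chi_P=2$ and errors $o(1)$.

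***Bounds on action–reaction.*** Expand $(e^x+w)^2$ in the definition of $B$, and put $\nu=-\mathbf n\cdot\mathbf e$. The divergence theorem in $S$, Eq. (11) with $\varphi=w$, and the divergence theorem in $\Omega$ give respectively

$$
\int_{\partial S}\nu\,e^{2x}=E_S(e^x),\qquad\int_{\partial S}\nu\,e^xw=E_\Omega(w),\qquad\int_{\partial S}\nu\,w^2=-2\int_\Omega w\,\partial_xw .
$$

Consequently,

$$
B=E_S(e^x)+2E_\Omega(w)-2\int_\Omega w\,\partial_xw. \tag{17}
$$

Since $A=E_S(e^x)+E_\Omega(w)$, two combinations are sums of squares:

$$
B-A=\int_\Omega|\nabla w-w\,\mathbf e|^2,\qquad 3A-B=2E_S(e^x)+\int_\Omega|\nabla w+w\,\mathbf e|^2. \tag{18}
$$

The second is strictly positive. The first could vanish only if $w\propto e^x$ throughout $\Omega$, which forces $w=0$ because $w\in H^1(\Omega)$. By (11), $\nu$ would then vanish on the whole surface of a bounded body, which is impossible. For every body and every direction, we conclude that

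$$
1<\chi<3. \tag{19}
$$

Together with (16), this proves (1). It also shows that both axial forces are repulsive at large distance.

To show that (19) is optimal, take a cylindrical tube in $N$ dimensions. It has inner diameter $a$, cross-section $\omega\propto a^{N-1}$ and wall thickness $a^2$. It is closed at $x=0$ and open at $x=L$, so that its mouth faces $\mathbf e$.

Let $w_*=\sinh(L-x)/\cosh L$ in the channel and $w_*=0$ elsewhere. This function belongs to $H^1(\Omega)$. When it is inserted in (11), the terms on the channel bottom cancel, leaving

$$
E_\Omega(w-w_*,\varphi)=\frac1{\cosh L}\int_{\rm mouth}\varphi+e^L\int_{\rm rim}\varphi-e^{-a^2}\int_{\rm back}\varphi .
$$

Each of these surfaces has area $O(\omega)$ and lies on the boundary of a half-space of fluid. On a half-space, the trace maps $H^1$ boundedly into $L^p$ for some $p>2$. By Hölder's inequality, the right-hand side is at most $C\omega^{1-1/p}E_\Omega(\varphi)^{1/2}$. Taking $\varphi=w-w_*$ yields $E_\Omega(w-w_*)=o(\omega)$.

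Moreover, $E_S(e^x)=O(a^N)=o(\omega)$, while

$$
E_\Omega(w_*)=\omega\tanh L,\qquad-2\int_\Omega w_*\partial_xw_*=\omega\tanh^2L .
$$

Reversing $\mathbf e$ replaces $w_*$ by $-w_*$ and changes the sign of the last term of (17). Restoring $\kappa$,

$$
\lim_{a\to0}\chi=2\pm\tanh\kappa L, \tag{20}
$$

where the upper sign applies when the mouth faces the other body.

Thin tubes thus approach every value between 1 and 3. Two identical long, thin tubes placed in line and pointing the same way approach the bounds in (1). For a body facing a plate, the ratio $2/\chi$ of the plate's force to the body's has the optimal bounds $2/3$ and $2$.

As a check, consider a ball of radius $R\ll1$ and volume $|S|$. Near the ball, $w\simeq R^Nx/[(N-1)r^N]$. Then $E_S\simeq2|S|$ and $E_\Omega\simeq|S|/(N-1)$, and the last term of (17) is $o(|S|)$. This gives

$$
\chi\to\frac{2N}{2N-1}.
$$

For $N=2$ and a plate, we recover both the ratio $3/2$ and the force $-F_0R^2\sqrt{\pi/d}\,e^{-2d}$ of Ref. [5]. For $N=3$, the ratio is $5/3$.

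In conclusion, the violation of action–reaction between distant bodies in this fluid is governed by one number per body and direction. No choice of shapes makes one axial force more than three times the other. For spheres, the far-field forces take the form $-\chi_i\nabla_iU_{ij}$, with $U_{ij}=F_0A_iA_jg^2/2$. This is the constant nonreciprocity whose statistical mechanics was studied by Ivlev *et al.* [18]. Self-forces, by contrast, are unbounded, and Eq. (10) identifies narrow blind channels as an efficient way to generate them.

The bound (1) concerns axial components at large separation, with the shapes held fixed. We make no claim about transverse components or about bodies in close proximity. All results also assume the linear dynamics and quadratic pressure of Refs. [5,7]. In a real fluid, the channels would have to remain wide on the microscopic scale, and narrowing them would eventually make the density fluctuations too large for this description.
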